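\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}

\title[Optimal monotonicity conditions for the master equation]{Optimal monotonicity conditions for the finite state master equation with common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bertucci, Lasry and Lions proved a Lipschitz estimate for the finite state master equation with common jumps, for coefficients which are monotone and, in one variable, strongly monotone. We weaken both assumptions. For Mean Field Games, strong monotonicity can be removed, and every monotone Lipschitz initial condition has a global monotone Lipschitz solution if and only if the coefficients are monotone along orthogonal increments. For general coefficients, we replace strong monotonicity by an Osgood condition which cannot be relaxed, and we classify the degenerate forms of strong monotonicity which prevent blow-up. The noise may include second order terms.
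\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
This paper deals with the regularity of the master equation of Mean Field Games (MFG) with finitely many states and a common noise. It has three parts. The first one proves a Lipschitz estimate. The second one applies it to games and gives a necessary and sufficient condition for the existence of global monotone solutions. The third one shows that the assumptions made in the general case are optimal. We first review the known results.

MFG were introduced by Lasry and Lions \cite{LL}, and the master equation by Lions \cite{Lions}, see also \cite{CDLL}. Bertucci, Lasry and Lions \cite{BLL} proposed the equation
\begin{equation}\label{bll}
\partial_tU+(F(x,U)\cdot\nabla)U+\lambda\big(U-S^*U(t,Tx)\big)=G(x,U),\qquad U(0)=U_0,
\end{equation}
in which the whole population is moved by an affine map $Tx=Sx+e$ at the times of a Poisson process. Their main regularity result, \cite[Theorem 2]{BLL}, states that $U$ is Lipschitz in $x$ on bounded time intervals if the data are Lipschitz and
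\begin{itemize}
\item $U_0$ and $(G,F)$ are monotone;
\item for some $\alpha>0$, either $F$ is $\alpha$ monotone, or both $G$ and $U_0$ are.
\end{itemize}
Later work kept assumptions of these two types. Existence is proved in \cite{BLLplan}, together with a bound $C/t$ in the first alternative. In the second alternative, $U_0$ is only required to be cocoercive in \cite{B}, and a similar weakening for $G$ is indicated in \cite{BM}, which treats another kind of noise. Strong monotonicity is used in \cite{Mey} to handle data which are not Lipschitz. Local well-posedness needs no monotonicity \cite{BLLlip}, and neither does the model of \cite{BCCD}, in which the noise is regularizing. Without common noise, we refer to \cite{BC,CP} for games with separable Hamiltonians and to \cite{CDF} for uniqueness of equilibria in the non-separable case. The effect of a discount factor on monotonicity is studied in \cite{CDLM}.

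We improve \cite[Theorem 2]{BLL} in the following ways.
\begin{itemize}
\item The monotonicity of $(G,F)$ is only required between points $(x,p)$ and $(y,q)$ such that $\la x-y,p-q\ra=0$. The second assumption is replaced by a one-sided Osgood condition on the increments along which monotonicity degenerates (Theorem \ref{main}). In particular $U_0$ only has to be monotone when $(G,F)$ is $\alpha$ monotone in $x$.
\item When $F$ is the gradient in $p$ of a convex function, as it is in a game, the Osgood condition is automatic. Our monotonicity assumption is then necessary and sufficient, for each given noise (Theorems \ref{iff} and \ref{game}).
\item For general $F$, blow-up occurs for every modulus which is not Osgood (Theorem \ref{osgood}). We also find all the semi-algebraic cones on which strong monotonicity may degenerate (Theorem \ref{cones}).
\item The estimate holds on convex domains and covers the first and second order limit operators of \cite[Section 2.4]{BLL}, for which regularity was left aside there.
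\end{itemize}

Our starting point is the duality computation of \cite{LL}, in the form used for forward-backward stochastic equations \cite{PW}. The idea that the resulting dissipation only needs to control the drift, rather than the unknown itself, is not new either: it underlies the estimates of \cite{CDLL,BC,CP} and the domination conditions of \cite{Yu}. The notion of solution is adapted from \cite{BLLlip}. To our knowledge, the two conditions of Theorem \ref{main} and the statements of optimality are new.

\section{A Lipschitz estimate without strong monotonicity}
\subsection{Formulation of the problem}
Let $t_f>0$ and let $\Omega\subset\R^d$ be a closed convex set which is not a single point. We study
\begin{equation}\label{me}
\begin{cases}
\partial_tU+(F(t,x,U)\cdot\nabla)U-\mathcal LU=G(t,x,U)\text{ in }(0,t_f)\times\Omega;\\
U(0,x)=U_0(x)\text{ in }\Omega.
\end{cases}
\end{equation}
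The noise is described by affine vector fields $\sigma_j(x)=A_jx+a_j$, $0\le j\le n$, and by a finite, compactly supported measure $\mu\geq0$ on the set of affine maps $Tx=Sx+e$:
\[
\begin{aligned}
\mathcal LU={}&(\sigma_0\cdot\nabla)U+A_0^*U+\sum_{j=1}^n\Big(\frac12D^2U(\sigma_j,\sigma_j)+A_j^*(\sigma_j\cdot\nabla)U\Big)\\
&+\int\big(S^*U(t,Tx)-U(t,x)\big)\,d\mu(T).
\end{aligned}
\]
Equation \eqref{bll} is the case $\mu=\lambda\delta_T$, $\sigma_j=0$. The two limit operators computed in \cite[Section 2.4]{BLL} correspond to $\sigma_0(x)=Ax$ and to $\sigma_1(x)=\sqrt2Ax$.

Take Brownian motions $B^j$ and a Poisson measure $\Pi$ of intensity $ds\,d\mu$, all independent, with filtration $(\mathcal F_s)$, and write
\[
dZ_s(x)=\sigma_0(x)\,ds+\sum_{j=1}^n\sigma_j(x)\,dB^j_s+\int(Tx-x)\,\Pi(ds,dT).
\]
The flow of $dX_s=dZ_s(X_{s-})$ between times $r\le s$ is a random affine map $T_{r,s}$, independent of $\mathcal F_r$, with moments of all orders. Its linear part is denoted by $S_{r,s}$. We fix $k\ge0$ such that
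\[
A_0+A_0^*+\sum_{j=1}^nA_j^*A_j+\int(S^*S-I)\,d\mu\le2kI,
\]
and we denote by $\|\cdot\|$ the $L^2$ norm of random vectors. If $\zeta$ is $\mathcal F_r$ measurable and $\zeta'$ is arbitrary, then
\begin{equation}\label{flow}
\|S_{r,s}\zeta\|\le e^{k(s-r)}\|\zeta\|,\qquad\big\|\E[S_{r,s}^*\zeta'|\mathcal F_r]\big\|\le e^{k(s-r)}\|\zeta'\|.
\end{equation}
The first inequality follows from It\^o's formula and the second one is its dual.

The following assumption is in force unless otherwise stated. Its last two points are empty if $\Omega=\R^d$.

\medskip\noindent\textbf{(H0)}
\begin{itemize}
\item $(G,F):[0,t_f]\times\Omega\times\R^d\to\R^{2d}$ is continuous and $L$ Lipschitz in $(x,p)$, and $U_0$ is $L_0$ Lipschitz.
\item For all $(t,x,p)$, $\dist(x-hF(t,x,p),\Omega)=o(h)$ as $h\downarrow0$.
\item For $x\in\Omega$ and $r\le s$, $T_{r,s}x\in\Omega$ almost surely.
\end{itemize}

\begin{Def}
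A Lipschitz solution of \eqref{me} on $[0,\tau]$ is a continuous map $U:[0,\tau]\times\Omega\to\R^d$, Lipschitz in $x$ uniformly in $t$, such that for all $(t,x)$
\begin{equation}\label{fk}
U(t,x)=\E\Big[S_{0,t}^*U_0(X_t)+\int_0^tS_{0,s}^*G\big(t-s,X_s,U(t-s,X_s)\big)\,ds\Big],
\end{equation}
where $X$ is the $\Omega$ valued solution of
\begin{equation}\label{sde}
dX_s=-F\big(t-s,X_s,U(t-s,X_s)\big)\,ds+dZ_s(X_{s-}),\qquad X_0=x.
\end{equation}
\end{Def}

The next statement is the analogue of the local theory of \cite{BLLlip}. It is proved in the appendix, where we also check that $X$ stays in $\Omega$.

\begin{Prop}\label{local}
\emph{(i)} A Lipschitz solution exists on some interval $[0,\tau]$, and two such solutions agree where both are defined. If the Lipschitz constants in $x$ of these solutions are bounded independently of $\tau$, then the solution exists on $[0,t_f]$.

\emph{(ii)} Assume that $\Omega$ has non-empty interior. A classical solution with bounded gradient is a Lipschitz solution. A Lipschitz solution satisfies \eqref{me} in the interior in the sense of distributions, and almost everywhere if $n=0$.
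\end{Prop}

\subsection{The assumptions of monotonicity}
A map $V$ is monotone if $\la V(x)-V(y),x-y\ra\ge0$ for all $x,y$. It is $\alpha$ monotone if this quantity is at least $\alpha|x-y|^2$, and cocoercive if it is at least $\kappa^{-1}|V(x)-V(y)|^2$ for some $\kappa>0$. When $V$ depends on other variables, the constants are understood to be uniform.

Given $t$ and two points $(x,p),(y,q)$ of $\Omega\times\R^d$, we call \emph{increment} the quadruple
\[
\xi=x-y,\quad\eta=p-q,\quad f=F(t,x,p)-F(t,y,q),\quad g=G(t,x,p)-G(t,y,q),
\]
and we set
\[
W=\la\xi,\eta\ra,\qquad Q=\la g,\xi\ra+\la f,\eta\ra.
\]
Thus $(G,F)$ is monotone when $Q\ge0$ for all increments. We ask for less.

\medskip\noindent\textbf{(H1)} $Q\ge0$ for every increment such that $W=0$.
\medskip

Let $\mathcal K$ be the closure of the set of normalized increments $(\xi,\eta,f,g)/|(\xi,\eta)|$. It is compact. The set of \emph{degenerate increments} is
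\[
\mathcal N=\{(\xi,\eta,f,g)\in\mathcal K:\ W=Q=0\}.
\]
A modulus is a continuous, concave, increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. It is Osgood if $\int_0^1dr/\omega(r)=\infty$. We shall assume one of the following two conditions.

\medskip\noindent\textbf{(H2)} For some Osgood modulus, $\la f,\xi\ra\ge-\omega(|\xi|^2)$ on $\mathcal N$.

\medskip\noindent\textbf{(H2$'$)} For some Osgood modulus, $\la g,\eta\ra\le\omega(|\eta|^2)$ on $\mathcal N$. Moreover, for every $\epsilon>0$ there is $C_\epsilon$ such that for all $x,y\in\Omega$
\[
|U_0(x)-U_0(y)|^2\le\epsilon|x-y|^2+C_\epsilon\la U_0(x)-U_0(y),x-y\ra.
\]

Note that the inequalities on $\mathcal N$ always hold with $\omega(r)=L\sqrt r$, which is not Osgood.

\begin{Lemma}\label{alg}
Assume (H1).
\begin{enumerate}
\item[(i)] Every increment satisfies $Q\ge-2L|W|$.
\item[(ii)] If $F$ is cocoercive in $p$, then $|f|\le C|\xi|$ on $\mathcal N$ for some $C$.
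\item[(iii)] If $G$ is cocoercive in $x$, then $|g|\le C|\eta|$ on $\mathcal N$ for some $C$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Fix $t$ and let $E$ be the direction of the affine hull of $\Omega$. By continuity we may take $x,y$ in the relative interior of $\Omega$. Mollification in $E\times\R^d$ preserves the Lipschitz bound, (H1) and, by Jensen's inequality, cocoercivity. Hence we may assume that $(G,F)$ is smooth near the segment joining $(x,p)$ and $(y,q)$.

At a point of this segment, consider the quadratic forms on $E\times\R^d$
\[
\mathfrak q(\zeta)=\la D(G,F)\zeta,\zeta\ra,\qquad c(\zeta)=\la\zeta_1,\zeta_2\ra.
\]
By (H1), $\mathfrak q\ge0$ on $\{c=0\}$. It follows that $\tilde{\mathfrak q}=\mathfrak q+rc$ is nonnegative for some real $r$. This is a form of Finsler's lemma \cite{F}, whose proof we recall. If $c(u)=1$ and $c(v)=-1$, the polynomial $c(u+\cdot\,v)$ has two real roots $s$ and $-1/s$, and
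\[
(1+s^2)\big(\mathfrak q(u)+\mathfrak q(v)\big)=\mathfrak q(u+sv)+s^2\mathfrak q(u-v/s)\ge0.
\]
So any $r$ between $\sup_u(-\mathfrak q(u))$ and $\inf_v\mathfrak q(v)$ is suitable. Testing $\tilde{\mathfrak q}$ on $(e,\pm e)$, with $e\in E$ a unit vector, gives $|r|\le2L$. Thus $\mathfrak q(\xi,\eta)\ge-2L|W|$. Since $Q$ is the mean of $\mathfrak q(\xi,\eta)$ over the segment, (i) follows.

If $F$ is cocoercive in $p$, the nonnegativity of $\tilde{\mathfrak q}$ yields
\[
\kappa^{-1}|D_pF\,\eta|^2\le\tilde{\mathfrak q}(0,\eta)\le2\tilde{\mathfrak q}(\xi,\eta)+2\tilde{\mathfrak q}(\xi,0)\le2\mathfrak q(\xi,\eta)+4L|W|+2L|\xi|^2.
\]
Averaging over the segment, we find
\[
|f|^2\le2L^2|\xi|^2+4\kappa\big(Q+2L|W|+L|\xi|^2\big).
\]
This inequality is homogeneous, so it holds on $\mathcal K$, and (ii) follows. For (iii), exchange the roles of $(0,\eta)$ and $(\xi,0)$.
\end{proof}

\subsection{Propagation of monotonicity}\label{prop}
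Let $U$ be a Lipschitz solution on $[0,\tau]$, and let $t\le\tau$ and $x,y\in\Omega$. Let $X$ and $Y$ solve \eqref{sde} from $x$ and $y$, with the same noise. We denote by $(\xi_s,\eta_s,f_s,g_s)$ the increment, at time $t-s$, between $(X_s,U(t-s,X_s))$ and $(Y_s,U(t-s,Y_s))$, and by $W_s,Q_s$ the associated quantities. In particular
\[
\xi_0=x-y,\qquad\eta_0=U(t,x)-U(t,y),\qquad\eta_t=U_0(X_t)-U_0(Y_t).
\]
These processes have moments of all orders and are continuous in $L^2$. For $0\le r\le s\le t$,
\begin{align}
\xi_s&=S_{r,s}\xi_r-\int_r^sS_{u,s}f_u\,du,\label{forw}\\
\eta_r&=\E\Big[S_{r,s}^*\eta_s+\int_r^sS_{r,u}^*g_u\,du\,\Big|\,\mathcal F_r\Big].\label{back}
\end{align}
The first identity is the variation of constants formula. For $s=t$, the second one follows from \eqref{fk} and the Markov property. The general case follows because $S_{r,u}=S_{s,u}S_{r,s}$ for $u\geq s$.

\begin{Lemma}\label{dual}
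Let $\rho$ be a bounded progressively measurable process and set $\gamma_s=\exp(-\int_0^s\rho_r\,dr)$. Then for $s\le t$
\[
W_0=\E\Big[\gamma_sW_s+\int_0^s\gamma_r(Q_r+\rho_rW_r)\,dr\Big].
\]
\end{Lemma}
\begin{proof}
We multiply \eqref{back}, with $s=t$, by $\xi_r$, and we substitute $S_{r,u}\xi_r=\xi_u+\int_r^uS_{v,u}f_v\,dv$. By Fubini's theorem,
\[
W_r=\E\Big[W_t+\int_r^t\la g_u,\xi_u\ra\,du+\int_r^t\Big\la f_v,\,S_{v,t}^*\eta_t+\int_v^tS_{v,u}^*g_u\,du\Big\ra dv\,\Big|\,\mathcal F_r\Big].
\]
By \eqref{back}, the conditional expectation of the last integrand given $\mathcal F_v$ is $\la f_v,\eta_v\ra$. Hence $M_s=W_s+\int_0^sQ_r\,dr$ is a martingale. Writing $\gamma_s=1+\int_0^s\gamma_r'\,dr$, we obtain $\E[\gamma_sM_s]=W_0+\E\int_0^s\gamma'_rM_r\,dr$. An integration by parts in the terms containing $Q$ gives the result.
\end{proof}

\begin{Prop}\label{mono}
Assume (H1) and that $U_0$ is monotone. Then $U(t,\cdot)$ is monotone for all $t\le\tau$ and, with $C_1=e^{2Lt_f}(1+(2L+1)t_f)$,
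\begin{equation}\label{energy}
\E W_t+\E\int_0^t\big(|Q_s|+|W_s|\big)\,ds\le C_1W_0.
\end{equation}
\end{Prop}
\begin{proof}
Apply Lemma \ref{dual} with $s=t$ and $\rho_r=2L\operatorname{sign}(W_r)$. The integrand is nonnegative by Lemma \ref{alg}, and $W_t\ge0$. Therefore $W_0\ge0$. Since $t,x,y$ are arbitrary, $U$ is monotone, and so $W_s\ge0$ for all $s$. The choice $\rho=2L$ now gives
\[
\E W_s+\E\int_0^s(Q_r+2LW_r)\,dr\le e^{2Lt_f}W_0,
\]
where both terms are nonnegative. We conclude with $|Q|+W\le(Q+2LW)+(2L+1)W$.
\end{proof}

\subsection{The main estimate}
\begin{Theorem}\label{main}
Assume that $U_0$ is monotone, that (H1) holds, and that (H2) or (H2$'$) holds. Then \eqref{me} has a unique Lipschitz solution on $[0,t_f]$, and it is monotone. Its Lipschitz constant in $x$ has a bound which depends on the noise only through $k$. Under (H2), this bound depends on $U_0$ only through $L_0$.
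\end{Theorem}
\begin{proof}
By Propositions \ref{local} and \ref{mono}, it suffices to bound $|\eta_0|/|\xi_0|$ for $x\ne y$, in the notation of Section \ref{prop}. Set
\[
m^2=\max_{s\le t}\big(\|\xi_s\|^2+\|\eta_s\|^2\big),\quad a(s)=\frac{\|\xi_s\|^2}{m^2},\quad b(s)=\frac{\|\eta_s\|^2}{m^2},\quad\delta=\frac{|\xi_0|}{m}\in(0,1].
\]
Since $|\eta_0|\le m=|\xi_0|/\delta$, we have to bound $\delta$ from below. Note that $W_0\le\delta m^2$.

\medskip\noindent\textit{Step 1: $a$ and $b$ cannot remain small.}
Apply \eqref{flow} and Gr\"onwall's lemma to \eqref{back}, using $|\eta_t|\le L_0|\xi_t|$, and then to \eqref{forw}. This gives $C_2\geq1$, depending only on $L,L_0,k,t_f$, such that
\[
\max b\le C_2\max a,\qquad\max a\le C_2(\delta^2+\max b).
\]
We may assume that $C_2\delta^2\le1/2$, since otherwise we are done. As $\max a+\max b\ge1$, we get
\begin{equation}\label{large}
\max a\ge a_*,\qquad\max b\ge a_*,\qquad\text{where }a_*=\frac1{2(1+C_2)}.
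\end{equation}

By concavity $\omega(r)\ge r\omega(1)$ on $[0,1]$, so $\tilde\omega(r)=2kr+2\omega(r)$ is Osgood. We define $\theta_*\in(0,a_*)$ and $\epsilon$ by
\[
\int_{\theta_*}^{a_*}\frac{dr}{\tilde\omega(r)}=t_f,\qquad\epsilon=\frac{\theta_*}{2+4t_f}.
\]
We shall use Osgood's lemma in the following form. If $\varphi\geq0$ is continuous on $[0,t]$, if $\max\varphi\ge a_*$, and if $\varphi(s)\le\theta+\int_0^s\tilde\omega(\varphi)$ for all $s$, with $\theta>0$, then $\theta\ge\theta_*$.

\medskip\noindent\textit{Step 2: the case of (H2).}
The continuous function $-\la f,\xi\ra-\omega(|\xi|^2)$ is nonpositive at the points of the compact set $\mathcal K$ where $|Q|+|W|$ vanishes. Hence it is at most $\epsilon+C_\epsilon(|Q|+|W|)$ on $\mathcal K$, for some $C_\epsilon$. By homogeneity, every increment satisfies, with $R=|\xi|^2+|\eta|^2$,
\begin{equation}\label{eps}
-\la f,\xi\ra\le R\,\omega(|\xi|^2/R)+\epsilon R+C_\epsilon(|Q|+|W|),
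\end{equation}
where the first term on the right is $0$ if $R=0$. Let $\vartheta=\E R_s/m^2\le1$. If $\vartheta>0$, Jensen's inequality for the probability of density $R_s/\E R_s$, followed by the concavity of $\omega$, gives
\[
\E\big[R_s\,\omega(|\xi_s|^2/R_s)\big]\le m^2\vartheta\,\omega(a(s)/\vartheta)\le m^2\omega(a(s)).
\]
The resulting bound is trivial if $\vartheta=0$. On the other hand, by It\^o's formula,
\[
\|\xi_s\|^2\le|\xi_0|^2+\int_0^s\big(2k\|\xi_r\|^2-2\E\la f_r,\xi_r\ra\big)\,dr.
\]
We insert \eqref{eps}, use \eqref{energy} and divide by $m^2$:
\[
a(s)\le\delta^2+2\epsilon t_f+2C_\epsilon C_1\delta+\int_0^s\tilde\omega(a(r))\,dr.
\]
By \eqref{large} and Osgood's lemma, $\theta_*\le\theta_*/2+(1+2C_\epsilon C_1)\delta$. This bounds $\delta$ from below.

\medskip\noindent\textit{Step 3: the case of (H2$'$).}
Write \eqref{back} between $s$ and $s+h$, multiply by $\eta_s$ and take expectations. By \eqref{flow} and continuity in $L^2$,
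\[
\|\eta_s\|^2\le\frac12\|\eta_s\|^2+\frac12e^{2kh}\|\eta_{s+h}\|^2+h\,\E\la g_s,\eta_s\ra+o(h).
\]
This bounds from below the lower right Dini derivative of the continuous function $\|\eta_s\|^2$ by a continuous function. Therefore
\[
\|\eta_s\|^2\le\|\eta_t\|^2+\int_s^t\big(2k\|\eta_r\|^2+2\E\la g_r,\eta_r\ra\big)\,dr.
\]
The assumption on $U_0$ and \eqref{energy} give $b(t)\le\epsilon+C_\epsilon C_1\delta$. Increasing $C_\epsilon$ if needed, \eqref{eps} holds with $\la g,\eta\ra$ in place of $-\la f,\xi\ra$ and $\omega(|\eta|^2/R)$ in place of $\omega(|\xi|^2/R)$. As in Step 2, we obtain
\[
b(s)\le\epsilon(1+2t_f)+3C_\epsilon C_1\delta+\int_s^t\tilde\omega(b(r))\,dr.
\]
Osgood's lemma applied to $b(t-\cdot)$ yields $\theta_*\le\theta_*/2+3C_\epsilon C_1\delta$, which ends the proof.
\end{proof}

\begin{Cor}\label{cases}
Assume (H1) and that $U_0$ is monotone. The conclusion of Theorem \ref{main} holds in each of the following cases.
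\begin{enumerate}
\item[(a)] $F$ is cocoercive in $p$. This is true if $F$ is $\alpha$ monotone in $p$, and also if $F$ is a gradient in $p$.
\item[(b)] For some $\alpha>0$, $Q\ge\alpha|\xi|^2$ whenever $W=0$.
\item[(c)] $G$ and $U_0$ are cocoercive in $x$. This is true if they are $\alpha$ monotone in $x$.
\end{enumerate}
\end{Cor}
\begin{proof}
A Lipschitz $\alpha$ monotone map is cocoercive. By (H1), $F$ is monotone in $p$, and a Lipschitz monotone gradient is cocoercive \cite{BH}. By Lemma \ref{alg}, (a) implies (H2) and (c) implies (H2$'$), with a linear modulus. In case (b), Lemma \ref{alg} (i) applied to $(G-\alpha x,F)$ shows that $\xi=0$ on $\mathcal N$, so (H2) holds.
\end{proof}

Cases (a) and (c) contain the two alternatives of \cite[Theorem 2]{BLL}. The regularizing effect of \cite{BLLplan} extends as well. The assumption made there is $Q\ge\alpha|\eta|^2$, which forces $|\xi|=1$ on $\mathcal N$.

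\begin{Prop}
Assume (H1), that $U_0$ is monotone and that $\xi\ne0$ on $\mathcal N$. Then (H2) holds and $U(t,\cdot)$ is $C/t$ Lipschitz for $0<t\le t_f$, with $C$ independent of $U_0$.
\end{Prop}
\begin{proof}
By compactness $|\xi|$ is bounded below on $\mathcal N$, which gives (H2). For the same reason, $|\eta|^2\le C(|\xi|^2+|Q|+|W|)$ for all increments. Let $I(s)=\int_0^s(\|\xi_r\|^2+\|\eta_r\|^2)\,dr$. From \eqref{energy} and \eqref{forw},
\[
I(s)\le C\Big(W_0+\int_0^s\|\xi_r\|^2dr\Big),\qquad\|\xi_s\|^2\le C\big(|\xi_0|^2+I(s)\big).
\]
Hence $I(t)\le C(W_0+t|\xi_0|^2)$. By \eqref{back}, $|\eta_0|^2\le C(\|\eta_s\|^2+I(t))$ for all $s\le t$. Integrating in $s$, we get $t|\eta_0|^2\le C(|\xi_0||\eta_0|+t|\xi_0|^2)$, and the result follows.
\end{proof}

\begin{Rem}
The limit operators of \cite[Section 2.4]{BLL} arise from the measures $\epsilon^{-1}\delta_{I+\epsilon A}$ and $\epsilon^{-2}(\delta_{I+\epsilon A}+\delta_{I-\epsilon A})$. In both cases $k$ stays bounded as $\epsilon\to0$. Thus the estimate holds for the limit equations and is also uniform along these approximations.
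\end{Rem}

\section{A necessary and sufficient condition for Mean Field Games}
\subsection{Lipschitz coefficients}
In this part $F$ and $G$ do not depend on $t$, and the noise is fixed.

\begin{Theorem}\label{iff}
Assume that $F(x,\cdot)$ is the gradient of a convex function for each $x$, or more generally that $F$ is cocoercive in $p$. The following are equivalent.
\begin{enumerate}
\item[(a)] (H1) holds.
\item[(b)] For every monotone Lipschitz $U_0$ and every $t_f$, \eqref{me} has a monotone Lipschitz solution on $[0,t_f]$.
\item[(c)] For every monotone affine $U_0$, the local Lipschitz solution is monotone for small times.
\end{enumerate}
\end{Theorem}
\begin{proof}
Corollary \ref{cases} shows that (a) implies (b), and (b) clearly implies (c). Assume (c) and consider an increment between $(x,p)$ and $(y,q)$ with $W=0$. If $\xi=0$, then $Q\ge0$ because $F$ is monotone in $p$. Otherwise, the matrix
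\begin{equation}\label{skew}
K=\frac{\eta\xi^*-\xi\eta^*}{|\xi|^2}
\end{equation}
is skew-symmetric and $K\xi=\eta$. The map $U_0(z)=q+K(z-y)$ is monotone, with $U_0(x)=p$ and $U_0(y)=q$. For this initial condition $W_t=0$ almost surely. Lemma \ref{dual}, which does not use (H1), gives with $\rho=0$
\[
0\le\la U(t,x)-U(t,y),x-y\ra=\E\int_0^tQ_s\,ds=tQ+o(t)\quad\text{as }t\to0.
\]
Hence $Q\ge0$.
\end{proof}

\begin{Rem}
(H1) is not monotonicity up to a constant discount rate. For $z=(x,p)\in\R^{2d}$, let
\[
F=p,\qquad G=x-r(z)p,\qquad r(z)=3\sin\Big(\frac13\log(1+|z|)\Big).
\]
Since $|p||\nabla r|\le1$, these maps are Lipschitz and $\mathfrak q(\xi,\eta)\ge-r(z)\la\xi,\eta\ra$, in the notation of Lemma \ref{alg}. So (H1) holds. If $(G+r_0p,F)$ were monotone, the form $|\xi|^2+|\eta|^2+(r_0-r(x,0))\la\xi,\eta\ra$ would be nonnegative for all $x\neq0$. This means $|r_0-r(x,0)|\le2$, which fails for every constant $r_0$.
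\end{Rem}

\begin{Rem}
The jumps have to be affine. Take $\Omega=\R^d$, a $C^1$ map $T$ and the noise term $\lambda(U-DT(x)^*U(t,T(x)))$, $\lambda>0$. For a classical solution with $U_0$ equal to a constant $c$, the time derivative at $t=0$ of $\la U(t,x)-U(t,y),x-y\ra$ is at most
\[
L|x-y|^2+\lambda\la c,(DT(x)-DT(y))(x-y)\ra.
\]
This is nonnegative for all $c,x,y$ only if $T$ is affine along every line, that is, affine.
\end{Rem}

\subsection{Games on the simplex}
The coefficients of a game are in general only locally Lipschitz in $p$, and $F$ is never $\alpha$ monotone in $p$, since it is unchanged when a constant is added to all the values. We now treat this situation. Let $\Omega=\{x\in\R_+^d:\sum_ix_i=1\}$. A player in state $i$ chooses jump rates $a\in\R_+^d$ at a cost $\ell_i(x,a)\in\R\cup\{+\infty\}$. This leads to
\[
H_i(x,p)=\sup_{a\in\R^d_+}\Big\{\sum_ja_j(p_i-p_j)-\ell_i(x,a)\Big\},\quad G_i=-H_i,\quad F=\sum_ix_i\nabla_pH_i.
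\]
We assume that each $H_i$ is finite and differentiable in $p$, and that $H_i$ and $\nabla_pH_i$ are locally Lipschitz. No separability and no strict convexity is required. We take $\sigma_j=0$ for all $j$, and $\mu$ supported on matrices with nonnegative entries whose columns sum to one.

\begin{Theorem}\label{game}
In this setting, \eqref{me} has a monotone Lipschitz solution on $[0,t_f]$ for every monotone Lipschitz $U_0$ if and only if (H1) holds. This solution is unique.
\end{Theorem}
\begin{proof}
Let $\pi$ be the projection on the cube $P=[-R,R]^d$, and consider the truncated coefficients $(G,F)(x,\pi p)$. We have $\sum_j\partial_{p_j}H_i=0$, and $\partial_{p_j}H_i\le0$ for $j\ne i$. Hence $\sum_jF_j=0$, and $F_j\le0$ when $x_j=0$. So the truncated problem satisfies (H0). A Lipschitz solution of the original problem is bounded, thus it solves the truncated one for large $R$. Uniqueness follows, and the necessity of (H1) is obtained as in Theorem \ref{iff}.

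Assume now (H1). Let $C_0=\max_{i,x}|H_i(x,0)|$ and $R=\max_{i,x}|(U_0)_i(x)|+C_0t_f+1$. Let $U$ solve the truncated problem on $[0,\tau]$, and let $u(t)=\max_{i,x}U_i(t,x)$ be attained at $(i,x)$. The $i$th coordinate of $\pi U(t,x)$ is its largest one, so that $G_i(x,\pi U(t,x))\le-H_i(x,0)\le C_0$. By \eqref{fk} and the Markov property,
\[
U(t,x)=\E\big[S_{0,h}^*U(t-h,X_h)\big]+hG(x,\pi U(t,x))+o(h).
\]
The rows of $S_{0,h}^*$ are probability vectors. Therefore $u(t)\le u(t-h)+C_0h+o(h)$, and $u(t)\le u(0)+C_0t$ because $u$ is continuous. The minimum is treated in the same way. Thus $U$ takes its values in $P$ and solves the original problem.

The proofs of Proposition \ref{mono} and Theorem \ref{main} then only involve increments between points of $\Omega\times P$, and we define $\mathcal K$ and $\mathcal N$ with those increments. The proof of Lemma \ref{alg} (i) and (ii) applies on this convex set. Indeed, after mollification $D_pF$ is symmetric with $0\le D_pF\le LI$, so that $|D_pF\,\eta|^2\le L\la D_pF\,\eta,\eta\ra$. Hence (H2) holds, the Lipschitz constant of $U$ is bounded independently of $\tau$, and Proposition \ref{local} gives the result.
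\end{proof}

\begin{Rem}
Consider two states with congestion: $H_i=\frac12\phi(x_i)(p_i-p_j)_+^2$, where $j\neq i$, $\phi(r)=(1+r)^{-\beta}$ and $\beta>0$. If $W=0$, either $\xi=0$ or $\eta$ is a multiple of $(1,1)$. So (H1) reduces to the monotonicity of $G$ in $x$, and it holds for every $\beta$. On the other hand, for $u=p_1-p_2>0$, $\xi=(s,-s)$ and $v=\eta_1-\eta_2$,
\[
\mathfrak q(\xi,\eta)=-\frac12\phi'(x_1)u^2s^2+x_1\phi'(x_1)usv+x_1\phi(x_1)v^2.
\]
This form is indefinite when $\beta x_1>2(1+x_1)$. Thus $(G,F)$ is not monotone if $\beta>4$.
\end{Rem}

\section{Optimality for general coefficients}
In this last part $\Omega=\R^d$. When $F$ is not a gradient in $p$, monotonicity alone does not prevent blow-up. For instance, if $\mathsf R$ is the rotation of angle $\pi/2$ in the plane, $F=\mathsf Rp$ and $G=0$, then $U=\mathsf Rx/(1-t)$ solves the equation without noise. We do not claim that (H2) is necessary for each individual pair $(G,F)$. We show that it gives the exact threshold in two families of assumptions.

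\subsection{The Osgood condition}
All our counterexamples rely on the following lemma.

\begin{Lemma}\label{blow}
Assume that $\mathcal L=0$ and that $(G,F)(t,z)=M(t)z$, with $M$ continuous. Let $z=(\xi,\eta)$ solve $(\eta',\xi')=Mz$, with
\begin{equation}\label{ends}
\la\xi(0),\eta(0)\ra=0,\qquad\xi(0)\ne0,\qquad\xi(t_*)=0
\end{equation}
for some $t_*\le t_f$. Then, for some linear monotone $U_0$, there is no Lipschitz solution on $[0,t_*]$.
\end{Lemma}
\begin{proof}
Take $U_0(x)=Kx$, with $K$ associated with $(\xi(0),\eta(0))$ by \eqref{skew}. Suppose that $U$ is a Lipschitz solution on $[0,t_*]$ and let $y'=F(t,y,U(t,y))$. By \eqref{fk}, $\frac d{dt}U(t,y)=G(t,y,U(t,y))$. Hence $(y,U(t,y))$ solves the same linear system as $z$. Starting from $y(0)=0$ gives $U(t_*,0)=0$. Starting from $y(0)=\xi(0)$ gives $U(t_*,0)=\eta(t_*)$. Thus $z(t_*)=0$, which contradicts $z(0)\ne0$.
\end{proof}

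Let $z=(\xi,\eta)$ be any $C^1$ curve on $[0,t_f]$ with $|z|=1$ and $\la\xi,\eta\ra=0$. The vector $v=(\eta',\xi')$ is orthogonal to $z$. For $\alpha>0$, the matrix
\begin{equation}\label{M}
M(t)=\alpha(I-zz^*)+vz^*-zv^*
\end{equation}
therefore satisfies
\[
Mz=(\eta',\xi'),\qquad\la M(t)\zeta,\zeta\ra=\alpha\dist(\zeta,\R z(t))^2.
\]

\begin{Theorem}\label{osgood}
Let $d\ge2$ and let $\omega$ be a modulus which is not Osgood. There are monotone data $(G,F)$ and $U_0$ which satisfy (H0) and $\la f,\xi\ra\ge-\omega(|\xi|^2)$ on $\mathcal N$, and for which \eqref{me}, with $\mathcal L=0$, has no Lipschitz solution on $[0,t_f]$.
\end{Theorem}
\begin{proof}
Let $h(u)=\min(\omega(u^2)/u,\sqrt u)$ and $h(0)=0$. This function is continuous and $\int_0^1du/h(u)<\infty$. If $u(0)\in(0,1)$ is small, the solution of $u'=-h(u)$ reaches $0$ at a time $t_*\le t_f$. Extended by $0$, it is $C^1$ on $[0,t_f]$. Define $(G,F)$ by \eqref{M} with the curve
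\[
\xi=u\,e_1,\qquad\eta=\sqrt{1-u^2}\,e_2.
\]
Then $\mathcal N$ consists of the points $\pm(\xi,\eta,\xi',\eta')(t)$, at which $\la f,\xi\ra=uu'\ge-\omega(u^2)$. Since \eqref{ends} holds, Lemma \ref{blow} applies.
\end{proof}

\subsection{Degenerate forms of strong monotonicity}
Let $\mathcal C\subset\R^{2d}$ be a non-empty closed set, stable under multiplication by real numbers, and let $\alpha>0$. Consider the assumption
\begin{equation}\label{cone}
Q\ge\alpha\dist\big((\xi,\eta),\mathcal C\big)^2\quad\text{for all increments.}
\end{equation}
Strong monotonicity of $(G,F)$ in $x$ is the case $\mathcal C=\{\xi=0\}$, strong monotonicity in $p$ is the case $\mathcal C=\{\eta=0\}$, and plain monotonicity is the case $\mathcal C=\R^{2d}$.

\begin{Theorem}\label{cones}
Assume that $\mathcal C$ is semi-algebraic. The following are equivalent.
\begin{enumerate}
\item[(a)] For every noise, and all data satisfying (H0) and \eqref{cone} with $U_0$ monotone, \eqref{me} has a Lipschitz solution on $[0,t_f]$.
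\item[(b)] There is $C$ such that $|\eta|\le C|\xi|$ for all $(\xi,\eta)\in\mathcal C$ with $\la\xi,\eta\ra=0$ and $\xi\ne0$.
\end{enumerate}
If $\mathcal C$ is a linear subspace, these properties hold exactly in the following cases:
\begin{enumerate}
\item[(i)] $\mathcal C$ contains no vector $(0,\eta)$ with $\eta\ne0$;
\item[(ii)] every $(\xi,\eta)\in\mathcal C$ with $\la\xi,\eta\ra=0$ has $\xi=0$;
\item[(iii)] $\mathcal C$ is a plane on which $\la\xi,\eta\ra$ does not vanish identically.
\end{enumerate}
For any other subspace, (a) fails for linear coefficients which do not depend on $t$.
\end{Theorem}
\begin{proof}
\textit{The equivalence.} Assume (b). On $\mathcal N$ we have $(\xi,\eta)\in\mathcal C$, $\la\xi,\eta\ra=0$ and $|(\xi,\eta)|=1$. So either $\xi=0$ or $1\le(1+C)|\xi|$. In both cases $\la f,\xi\ra\ge-L(1+C)|\xi|^2$, and Theorem \ref{main} gives (a).

If (b) fails, the closure of the semi-algebraic set
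\[
\Sigma=\{(\xi,\eta)\in\mathcal C:\ |(\xi,\eta)|=1,\ \la\xi,\eta\ra=0,\ \xi\ne0\}
\]
contains a point $z_0$ with $\xi=0$. By the Nash curve selection lemma \cite[Proposition 8.1.13]{BCR}, there is an analytic map $\Gamma:(-1,1)\to\R^{2d}$ with $\Gamma(0)=z_0$ and $\Gamma((0,1))\subset\Sigma$. Use the curve $z(t)=\Gamma((t_f-t)/(2t_f))$ in \eqref{M}. As $\R z(t)\subset\mathcal C$, \eqref{cone} holds, and Lemma \ref{blow} shows that (a) fails.

\medskip\noindent\textit{The case of a subspace.} Each of (i) and (ii) clearly implies (b). In case (iii), the vectors of $\mathcal C$ with $\la\xi,\eta\ra=0$ lie on at most two lines, and (b) holds again.

Assume that (i), (ii) and (iii) all fail. Let $V=\{\xi=0\}$ and $J(\xi,\eta)=(\eta,\xi)$, and consider the non-degenerate symmetric form $[z,z']=\la Jz,z'\ra$, which vanishes on $V\times V$. There are a nonzero $z_0\in\mathcal C\cap V$ and $z_1\in\mathcal C\setminus V$ with $[z_1,z_1]=0$. We construct a linear map $N$ with $[Nz,z]=0$ for all $z$, such that $s\mapsto e^{sN}z_0$ is a polynomial curve contained in $\mathcal C$ but not in $V$.

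Suppose first that $[z_0,z_1]=0$. Choose $w$ with $[z_0,w]=1$ and $[z_1,w]=0$, and set
\[
Nz=[z,w]z_1-[z,z_1]w.
\]
Then $e^{sN}z_0=z_0+sz_1$, as required.

Otherwise we normalize $[z_0,z_1]=1$. Since (iii) fails, $\dim\mathcal C\ge3$, and there is a nonzero $z_2\in\mathcal C$ with $[z_2,z_0]=[z_2,z_1]=0$. If $[z_2,z_2]=0$, we return to the first case, replacing $z_0$ by $z_2$ if $z_2\in V$, and $z_1$ by $z_2$ if $z_2\notin V$. If $[z_2,z_2]\ne0$, we set $Nz=[z,z_1]z_2-[z,z_2]z_1$. Then
\[
e^{sN}z_0=z_0+sz_2-\frac{s^2}2[z_2,z_2]z_1,
\]
and the leading coefficient is not in $V$.

Finally let $M=\alpha P+JN$, where $P$ is the orthogonal projection on $\mathcal C^\perp$. Then \eqref{cone} holds with equality. The curve $z(t)=e^{(t-t_*)N}z_0$ satisfies $Jz'=Mz$ and $[z,z]=0$. Moreover $z(0)\notin V$ for all but at most two values of $t_*\in(0,t_f]$. We conclude with Lemma \ref{blow}.
\end{proof}

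\begin{Rem}
For $\mathcal C=\R^{2d}$, we find that plain monotonicity suffices if and only if $d=1$. Also, the two alternatives of \cite[Theorem 2]{BLL} cannot be mixed: for $1\le l<d$, the assumption $Q\ge\alpha(\sum_{i\le l}\xi_i^2+\sum_{i>l}\eta_i^2)$ does not prevent blow-up for monotone $U_0$. Indeed $\mathcal C$ then contains $(\epsilon e_d,e_1)$ for all $\epsilon$.
\end{Rem}

\appendix
\section{Invariance of the domain}
Let $\pi$ be the projection on $\Omega$, let $\beta(s,x)=F(t-s,\pi x,U(t-s,\pi x))$, and solve \eqref{sde} in $\R^d$ with the Lipschitz drift $-\beta$. By variation of constants,
\[
X_{s+h}=T_{s,s+h}\big(X_s-h\beta(s,X_s)\big)+o(h)\quad\text{in }L^2.
\]
If $\zeta$ is $\mathcal F_s$ measurable, then $T_{s,s+h}\pi\zeta\in\Omega$, so $\dist(T_{s,s+h}\zeta,\Omega)\le|S_{s,s+h}(\zeta-\pi\zeta)|$. Hence, by \eqref{flow}, the continuous function $D(s)=\|\dist(X_s,\Omega)\|$ satisfies
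\[
D(s+h)\le e^{kh}\Big(D(s)+\big\|\dist\big(\pi X_s-h\beta(s,X_s),\Omega\big)\big\|\Big)+o(h).
\]
The last norm is $o(h)$ by (H0) and dominated convergence. As $D(0)=0$, we obtain $D\equiv0$.

\section{Proof of Proposition \ref{local}}
\subsection{Existence, uniqueness and continuation}
We follow the fixed point argument of \cite{BLLlip}. Fix $x_0\in\Omega$, set $w(x)=1+|x-x_0|$, and take $\Lambda\ge1+2L_0+2|U_0(x_0)|$ and $\tau\le\min(1,t_f)$. Let $\mathcal E$ be the set of continuous maps on $[0,\tau]\times\Omega$ which are $\Lambda$ Lipschitz in $x$ and satisfy $|U(t,x_0)|\le\Lambda$. It is complete for the distance $\mathrm d(U,V)=\sup|U-V|/w$. Denote by $\Psi U$ the right hand side of \eqref{fk}. It is continuous, by the $L^2$ stability of equations with Lipschitz coefficients.

Let $X$ and $Y$ solve \eqref{sde} for $(U,x)$ and $(V,y)$ respectively. By variation of constants, \eqref{flow} and Gr\"onwall's lemma,
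\[
\|X_s-x\|\le C\sqrt\tau\,w(x),\qquad\|X_s-Y_s\|\le e^{C\tau}|x-y|+C\tau\,\mathrm d(U,V)\,w(x),
\]
where $C$ depends only on $\Lambda$, $x_0$, the coefficients and the noise. Inserting these bounds in \eqref{fk}, we get
\[
\begin{aligned}
|\Psi U(t,x_0)|&\le e^{k\tau}|U_0(x_0)|+C\sqrt\tau,\\
|\Psi U(t,x)-\Psi V(t,y)|&\le e^{C\tau}(L_0+C\tau)|x-y|+C\tau\,\mathrm d(U,V)\,w(x).
\end{aligned}
\]
Thus $\Psi$ is a contraction of $\mathcal E$ when $\tau$ is small in terms of $\Lambda$. This proves local existence. It also proves local uniqueness, since $\Lambda$ can be taken arbitrarily large.

By the Markov property, $U$ is a solution on $[0,\tau+\tau']$ if and only if it is a solution on $[0,\tau]$ and $U(\tau+\cdot)$ solves the shifted problem on $[0,\tau']$ with initial condition $U(\tau)$. Uniqueness on any interval follows.

Assume that the Lipschitz constants are bounded independently of $\tau$, and let $\nu(t)=|U(t,x_0)|$. For $X$ starting from $x_0$, Gr\"onwall's lemma gives $\|X_s-x_0\|\le C(1+\int_0^t\nu)$. Then \eqref{fk} gives $\nu(t)\le C(1+\int_0^t\nu)$. So $\nu$ is bounded as well, and the solution extends by steps of a fixed length up to $t_f$.

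\subsection{The link with the equation}
Let $U$ be a classical solution with bounded gradient and let $\zeta\in\R^d$. By It\^o's formula and \eqref{me},
\[
\la U(t-s,X_s),S_{0,s}\zeta\ra+\int_0^s\big\la G\big(t-r,X_r,U(t-r,X_r)\big),S_{0,r}\zeta\big\ra\,dr
\]
is a local martingale. Its supremum is integrable because $U$ has linear growth. Hence it is a martingale, and \eqref{fk} follows.

Conversely, let $U$ be a Lipschitz solution. Extend the maps $F(t,x,U(t,x))$, $G(t,x,U(t,x))$ and $U_0(x)$ to $\R^d$ by composition with $\pi$, and mollify them in $x$. We obtain maps $F^\epsilon$, $G^\epsilon$, $U_0^\epsilon$ whose space derivatives of every positive order are bounded. Define $U^\epsilon$ by \eqref{fk} and \eqref{sde} with these given coefficients. Kolmogorov's equation for the Markov process $(X_s,S_{0,s}\zeta)$ shows that $U^\epsilon$ is a classical solution of the linear system
\[
\partial_tU^\epsilon+(F^\epsilon\cdot\nabla)U^\epsilon-\mathcal LU^\epsilon=G^\epsilon.
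\]
As $\epsilon\to0$, the coefficients converge uniformly with bounded Lipschitz constants. So $U^\epsilon$ converges locally uniformly, with bounded gradients, to an extension of $U$, and we can pass to the limit in the sense of distributions. By (H0), $T\Omega\subset\Omega$ for $\mu$ almost every $T$, so in the interior of $\Omega$ the limit equation is \eqref{me}. If $n=0$, this equation shows that $\partial_tU$ is locally bounded. Then $U$ is locally Lipschitz in $(t,x)$ and \eqref{me} holds almost everywhere. \qed

\end{document}
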